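# From brown to black: Localization-driven noise color shift in the non-interacting Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent numerical work found brown noise in the many-body spectrum of the non-interacting Aubry-André chain at every potential strength $h$. It concluded that level statistics miss the metal-insulator transition unless interactions are present. We prove that they detect it when the chain is mirror symmetric, even within a single symmetry sector. For $L$ sites, averaged over symmetric perturbations of size $e^{-\sqrt L}$, the power spectrum at exponentially large frequencies $t$ decays as $t^{-2}$ if $h\le1$. If $h>1$, it decays as $t^{-2-\theta}$ up to $t=h^L$, with $\theta=\ln(3/2)/(2\ln h)$. Both laws hold up to factors $e^{o(L)}$, and the same exponents govern the total power of the $\delta_n$ statistic. For $h>2$ we also prove, with no perturbation and no averaging, that the level spacing distribution collapses onto zero.

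## I. Introduction

The Aubry-André (AA) model is a one-dimensional lattice with a quasiperiodic potential of strength $h$. Its single-particle states are extended for $h<1$ and localized for $h>1$ [1,2]. Whether this transition leaves a trace in the many-body levels is a separate question.

One way to ask it is to treat the level fluctuations as a time series. Chaotic spectra then give pink ($1/f$) noise, and uncorrelated spectra give brown ($1/f^2$) noise [3,4]. A steeper decay is called black noise.

Jiménez-Valdez, Montes-Camacho and Torres-Herrera applied this test to a half-filled chain of 16 spins [5]. With interactions they saw a change from pink to brown. Without interactions they saw brown noise and Poisson spacings at each $h$ studied. They attributed this to the loss of correlations when single-particle energies are summed.

Earlier numerical and heuristic work also supports Poisson statistics for free particles [6,7], although single-particle correlations are known to affect the many-body form factor [8,9]. Martin, Majumdar and Foini recently obtained the infinite-time distribution of that form factor and found that it does not depend on localization [10].

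The mechanism used here is tunneling between mirror-image localized states. It is familiar from quasiperiodic operators [11], from the Shnirelman peak in level statistics [12], and from symmetric spin chains [13,14]. For one particle, the resulting doublets disappear once the two parities are separated. For many particles they do not, because flipping two doublets preserves the total parity.

In this work we compute their effect on the power spectrum. We obtain the noise exponent for every $h$ and show that it changes exactly at $h=1$. A color shift therefore does not require interactions. To our knowledge, neither this exponent nor the collapse of the spacing distribution has been derived before.

Section II defines the models and Sec. III the quantities. Section IV states the results and Sec. V discusses their scope. The longer proofs are in the Appendices.

## II. Models

We consider $L=2n$ spins $1/2$ on the sites $j=1-n,\dots,n$, with open ends:

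$$H=\sum_{j=1-n}^{n-1}J_j\left(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y\right)+\sum_{j=1-n}^{n}h_jS_j^z. \tag{1}$$

All our chains are mirror symmetric: $h_{1-j}=h_j$ and $J_{-j}=J_j$.

- The *exact chain* has $J_j=1$ and $h_j=h\cos[2\pi\beta(j-\frac12)]$, with $h\ge0$ and $\beta=(\sqrt5-1)/2$. This is the non-interacting open chain of Ref. [5] at a symmetric phase of the potential.
- An *admissible chain* has all its couplings within $g=e^{-L^{1/3}}$ of the exact ones.
- The *ensemble* has $h_j=h\cos[2\pi\beta(j-\frac12)]+\eta\xi_j$ for $1\le j\le n$, and $J_j=e^{\eta\zeta_j}$ for $0\le j<n$. Here $\eta=e^{-\sqrt L}$, and the $\xi_j,\zeta_j$ are independent standard Gaussians. Its average is written $\langle\cdot\rangle$.

The Jordan-Wigner transformation gives free fermions with even and odd orbitals. These are eigenvectors of $n\times n$ tridiagonal matrices $A_\pm$. The off-diagonal entries are $J_j/2$ and the diagonal entries are $h_j$, with $\pm J_0/2$ added to the first one.

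Since $A_+-A_-=J_0|1\rangle\langle1|$, the eigenvalues $\mu_k$ of $A_+$ and $\nu_k$ of $A_-$ interlace strictly:
$$\nu_1<\mu_1<\dots<\nu_n<\mu_n.$$
We call the merged list $e_1<\dots<e_L$ and its gaps $d_i=e_{i+1}-e_i$.

A configuration $a\in\{0,1\}^L$ has energy $E_a=\sum_ia_ie_i$, up to a constant. We work at zero magnetization, $\sum_ia_i=n$, and in either sector of the reflection. The second condition fixes the parity of the number of occupied odd orbitals. The sector has dimension $\mathcal N=2^{L-o(L)}$, and $E_\alpha$ denotes its ordered levels.

## III. Quantities

### A. Power spectrum of the counting function

At frequency $t\neq0$, the level counting function has Fourier transform $Z(t)/(it)$, where $Z(t)=\sum_\alpha e^{-itE_\alpha}$. Its power spectrum is

$$P(t)=\frac{|Z(t)|^2}{\mathcal N t^2}. \tag{2}$$

Brown noise is $\langle P\rangle=t^{-2}$. The standard theoretical curves for the $\delta_n$ statistic are derived from this quantity [4]. The two are not identical [15], so we treat both.

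### B. Power spectrum of the $\delta_n$ statistic

We unfold by keeping the slow Fourier components of the counting function. Let $\varphi$ be a real even function whose Fourier transform is smooth, equals 1 on $[-1,1]$, and vanishes outside $[-2,2]$. For a cutoff $T$, set

$$\bar N_T(E)=\sum_\alpha\int_{-\infty}^{T(E-E_\alpha)}\varphi(s)\,ds,\qquad \delta_\alpha=\bar N_T(E_\alpha)-\alpha+\tfrac12. \tag{3}$$

The power spectrum and the total power are

$$P_k=\frac1{\mathcal N}\Big|\sum_\alpha\delta_\alpha e^{-2\pi ik\alpha/\mathcal N}\Big|^2,\qquad W(T)=\sum_{k=1}^{\mathcal N-1}P_k. \tag{4}$$

Thus $W(T)$ is the power left above the cutoff. A $1/f^p$ law with $p>1$ corresponds to $W\propto T^{1-p}$. Brown noise corresponds to $W=\mathcal N^2/T$, up to powers of $L$.

### C. Level spacing distribution

For a run of $\mathcal M$ consecutive levels, let $s_\alpha$ be the unfolded spacings, normalized to mean one. Define $\delta_\alpha$ as the partial sums of $s_\alpha-1$, and $P_k$ as in Eq. (4) with $\mathcal M$ in place of $\mathcal N$. The Poisson references used in Ref. [5] are the distribution $e^{-s}$ and
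$$P_k^{\rm Poisson}=\frac{1}{4\sin^2(\pi k/\mathcal M)}.$$

## IV. Results

Let $\gamma=\max(\ln h,0)$ be the inverse localization length. For $\tau>0$, define

$$x(\tau)=\begin{cases}1-\tau/\gamma,&\tau<\gamma,\\0,&\tau\ge\gamma.\end{cases} \tag{5}$$

In particular $x\equiv0$ for $h\le1$. All limits are $L\to\infty$ at fixed $h$ and $\tau$.

### A. Single-particle doublets

A state localized at distance $j$ from the center should be split from its mirror partner by about $e^{-2\gamma j}$. Appendix A proves the counting law that this suggests.

**Theorem 1.** *Uniformly over admissible chains:*

*(i) the number of gaps with $d_i\le e^{-\tau L}$ is $n\,x(\tau)+o(L)$;*

*(ii) the number of $i$ with both $d_i\le e^{-\tau L}$ and $d_{i+1}\le e^{-\tau L}$ is $o(L)$.*

### B. Noise color

**Theorem 2.** *For every $h\ge0$ and $\tau>0$, at $t=e^{\tau L}$,*

$$\langle P(t)\rangle=t^{-2}\,(3/2)^{n\,x(\tau)}\,e^{o(L)}. \tag{6}$$

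The noise is therefore brown in the metal and at the critical point. In the insulator, Eq. (6) gives

$$\langle P(t)\rangle=(3/2)^{L/2}\,t^{-2-\theta}\,e^{o(L)},\qquad \theta=\frac{\ln(3/2)}{2\ln h},\qquad t<h^L. \tag{7}$$

It returns to brown noise for $t\ge h^L$. Both the slope and the position of the kink determine the localization length.

The factor $3/2$ has a simple origin. Two resolved orbitals have four distinct energies and contribute $4$ to $\langle|Z|^2\rangle$. An unresolved doublet has multiplicities $1,2,1$ and contributes $1+4+1=6$.

The same exponents appear in the $\delta_n$ statistic.

**Theorem 3.** *Let $T=e^{\tau L}$. Assume $0<\tau<\ln2$ if $h\le1$, and $0<\tau<\frac12\ln(12/5)$ if $h>1$. Then*

$$\langle W(T)\rangle=\frac{\mathcal N^2}{T}\,(3/2)^{n\,x(\tau)}\,e^{o(L)}. \tag{8}$$

The range in the insulator extends to $T\approx\mathcal N^{0.63}$. For every $h>1$ it includes an interval in which the noise is black. Theorems 2 and 3 are proved in Appendices B and C.

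### C. Level spacings of the exact chain

At $h=2$ the kink $t=h^L$ reaches the inverse many-body level spacing. Beyond this point the effect is visible in a single spectrum.

**Theorem 4.** *Consider the exact chain with $h>2$. Take any run of $\mathcal M\ge c\mathcal N$ consecutive levels of the sector, with $c>0$ fixed. Unfold it to mean spacing one by any increasing map with slope at most $\mathcal Ne^{o(L)}$. Then the spacing distribution converges to a point mass at $s=0$, and*

$$\frac1{\mathcal M}\sum_{k=1}^{\mathcal M-1}\frac{P_k}{P_k^{\rm Poisson}}\ge(4/3)^{n\,x(\ln2)}\,e^{-o(L)}. \tag{9}$$

*Proof.* Choose $\ln2<\tau<\gamma$. Theorem 1 gives $D=nx(\tau)+o(L)$ disjoint pairs of orbitals with splitting at most $e^{-\tau L}$. Group together the configurations that have the same number of fermions in each pair and agree on all other orbitals.

There are at most $3^D2^{L-2D}=2^L(3/4)^D$ groups, each of energy width at most $Le^{-\tau L}$. A spacing larger than this width must start at the highest level of a group. Hence there are at most $2^L(3/4)^D=o(\mathcal M)$ such spacings. All other spacings tend to zero after unfolding, since $\tau>\ln2$. This proves the first claim.

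The large spacings must then sum to $(1-o(1))\mathcal M$. The Cauchy-Schwarz inequality gives $\mathcal M^{-1}\sum s_\alpha^2\ge(4/3)^De^{-o(L)}$. Parseval's identity gives
$$\sum_k4\sin^2(\pi k/\mathcal M)\,P_k\ge\sum_\alpha(s_\alpha-1)^2.$$
Letting $\tau$ decrease to $\ln2$ yields Eq. (9). ∎

## V. Conclusions

Summing single-particle energies does not erase the metal-insulator transition from the many-body spectrum of the mirror-symmetric AA chain. The averaged noise is brown for $h\le1$ and black at low frequencies for $h>1$, with an explicit exponent. For $h>2$, the exact chain has neither Poisson spacings nor brown noise.

These results require the symmetric phase and open ends. They show that the conclusion of Ref. [5] does not hold in general, but they do not contradict its data for sample-averaged rings. Theorems 2 and 3 concern ensemble averages, which can be dominated by rare samples [10]. We have not determined the single-sample behavior for $h\le2$, and we make no claim about the interacting chain.

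## Appendix A: Proof of Theorem 1

Fix a small $\kappa>0$, to be sent to zero after $L\to\infty$. Constants in $O(\cdot)$ depend only on $h$, while $C$ may also depend on $\kappa$. All eigenvectors are normalized.

### 1. Transfer matrices

Let $\Sigma$ be the spectrum of the infinite AA chain. We use two published results.

- The Lyapunov exponent equals $\gamma$ at every $E\in\Sigma$ [16].
- For a continuous matrix cocycle $M_r$ over an irrational rotation, $\limsup_r r^{-1}\ln\sup\|M_r\|$ is at most the Lyapunov exponent, where the supremum is over the phase [17].

Each $E\in\Sigma$ therefore has a length $r(E)$ over which all transfer matrices have norm below $e^{(\gamma+\kappa)r(E)}$. This strict inequality survives small changes of $E$ and of the couplings.

By compactness there is a bounded open set $U\supset\Sigma$ with the following property. For $E\in U$ and large $L$, every transfer matrix $M$ of an admissible chain over $r$ sites satisfies

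$$\|M\|\le Ce^{(\gamma+\kappa)r}. \tag{A1}$$

The eigenvalue distributions of $A_\pm$ converge to the density of states, which is supported on $\Sigma$. So only $o(n)$ eigenvalues lie outside $U$. For an eigenvector $\psi$ with eigenvalue in $U$, Eq. (A1) gives

$$|\psi(j)|\le Ce^{(\gamma+\kappa)j}|\psi(1)|. \tag{A2}$$

### 2. The case $h\le1$

Let $\psi_k$ and $\chi_l$ be eigenvectors of $A_+$ and $A_-$ with eigenvalues in $U$. Since $\gamma=0$, Eq. (A2) shows that $|\psi_k(1)|$ and $|\chi_l(1)|$ are at least $e^{-2\kappa n}$. The identity
$$(\mu_k-\nu_l)\langle\psi_k,\chi_l\rangle=J_0\psi_k(1)\chi_l(1)$$
then gives $|\mu_k-\nu_l|\ge e^{-5\kappa n}$. Thus all but $o(L)$ gaps are at least $e^{-5\kappa n}$, which proves both claims.

### 3. Eigenvectors for $h>1$

Let $A$ be either of $A_\pm$, let $E\in U$, and put $\ell=\lfloor L^{1/4}\rfloor$. Steps 1 and 2 adapt Jitomirskaya's interpolation argument [2] to the half chain.

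**Step 1: good intervals.** For $I=[s,s+\ell-1]\subset[2,n]$, let $p_s=2^\ell\det(E-A_I)$, where $A_I$ is the restriction of $A$ to $I$.

In the exact chain, this determinant is an even trigonometric polynomial in the phase at the center of $I$. It is therefore a polynomial of degree $\ell$ in $z_s=\cos[\pi\beta(2s+\ell-2)]$, with leading coefficient $(-2h)^\ell$.

Let $R$ consist of $\ell+1$ values of $s$ that form at most two runs of consecutive integers. Lagrange interpolation gives

$$h^\ell\le\sum_{s\in R}|p_s|\prod_{s'\in R\setminus\{s\}}|2z_s-2z_{s'}|^{-1},$$

where
$$|2z_s-2z_{s'}|=|2\sin\pi\beta(s-s')|\,|2\sin\pi\beta(s+s'+\ell-2)|.$$

Each product splits into at most six products of factors $|2\sin\pi\beta m|$ over runs of consecutive integers with $0<|m|\le3n$. For the golden mean, these factors are at least $c/n$. The discrepancy of the points $\beta m$ in a run, multiplied by the length of the run, is $O(\ln n)$ [18].

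The function $\ln\max(|2\sin\pi y|,c/n)$ has nonnegative integral and variation $O(\ln n)$. By Koksma's inequality [18], each of the six products is at least $e^{-O(\ln^2n)}$. Hence
$$\max_{s\in R}|p_s|\ge h^\ell e^{-O(\ln^2n)}.$$

Changing the couplings or the energy by $O(g)$ changes determinants of size at most $\ell$ by $ge^{O(\ell)}=o(1)$. Call $I$ *good* if $|p_s|\ge e^{(\gamma-\kappa)\ell}$ at all energies within $2g$ of $E$. We have shown that, in any admissible chain, every such $R$ contains the left end of a good interval.

**Step 2: maximum principle.** Call a site *regular* if it lies in a good interval, at distance at least $\ell/5$ from both ends. Each site in $[\ell+1,n-\ell]$ has more than $(\ell+1)/2$ consecutive candidate intervals. By Step 1, two such sites at distance at least $\ell$ cannot both fail to be regular.

All non-regular sites therefore lie in
$$\Omega=[1,\ell]\cup\Omega_*\cup[n-\ell+1,n],$$
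where $\Omega_*$ is an interval of $\ell$ sites. Fix $j_*\in\Omega_*$.

Let $j$ be regular, and let $j_\pm$ be the sites just outside its good interval $I$. For $|E'-E|\le2g$, Cramer's rule and Eq. (A1) bound every entry of $(A_I-E')^{-1}$ by $e^{O(\ell)}$. They bound the entry linking $j$ to an end at distance $r$ by $Ce^{2\kappa\ell-\gamma r}$. With $\gamma'=\gamma-11\kappa$, every vector $f$ thus satisfies

$$|f(j)|\le\frac14\sum_\pm e^{-\gamma'|j-j_\pm|}|f(j_\pm)|+e^{O(\ell)}\|(A-E')f\|.$$

Applying this at a maximum of $|f|$ gives

$$\max|f|\le\max_\Omega|f|+e^{O(\ell)}\|(A-E)f\|. \tag{A3}$$

Now let $\psi$ be an eigenvector with eigenvalue within $2g$ of $E$. The same inequality shows that $i\mapsto e^{-\gamma'|i-j|}|\psi(i)|$ cannot have its maximum at a regular site. Hence, for all $j$,

$$|\psi(j)|\le\max_{i\in\Omega}e^{-\gamma'|i-j|}|\psi(i)|. \tag{A4}$$

**Step 3: at most six eigenvalues lie within $2g$ of $E$.** Otherwise the span of their eigenvectors contains a unit vector $f$ that vanishes at two consecutive sites in each of the three parts of $\Omega$. Since $\|(A-E)f\|\le2g$, the three-term recurrence gives $|f|\le ge^{O(\ell)}$ on $\Omega$. Equation (A3) then contradicts $\|f\|=1$.

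**Step 4: decay.** Let $m=\lceil\kappa n\rceil$. Call an eigenvalue *typical* if it lies in $U$ and is farther than $g$ from the $2m$ eigenvalues of $A_{[1,m]}$ and $A_{[n-m+1,n]}$. By Step 3, all but $O(\kappa n)$ eigenvalues are typical.

Suppose the eigenvalue of $\psi$ is typical and within $2g$ of $E$. Then
$$B:=\max_{[1,\ell]}|\psi|\le|\psi(m+1)|/g.$$
Apply Eq. (A4) at $j=m+1$. The maximum cannot come from $[1,\ell]$, because $e^{-\gamma'(m-\ell)}/g<1$. The other two parts of $\Omega$ give $B\le e^{-\gamma j_*+O(\kappa n)}$. The right end is treated in the same way. Substituting both bounds into Eq. (A4) yields

$$|\psi(j)|\le e^{-\gamma|j-j_*|+O(\kappa n)}. \tag{A5}$$

In particular, the maximum of $|\psi|$ lies within $O(\kappa n)$ of $j_*$. Combining this with Eq. (A2) gives

$$|\psi(1)|=e^{-\gamma j_*+O(\kappa n)}. \tag{A6}$$

The total weight of all eigenvectors on $[1,j]$ is exactly $j$. By Eq. (A5), the number of typical eigenvalues with center $j_*\le j$ is therefore $j+O(\kappa n)$.

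**Step 5: typical eigenvalues of $A$ are at least $e^{-O(\kappa n)}$ apart.** Let $\mu\neq\mu'$ be typical with $|\mu-\mu'|\le g$, since otherwise there is nothing to prove. Their eigenvectors $\psi,\psi'$ obey Eq. (A5) with the same $j_*$.

Let $j_0$ maximize $|\psi|$, and put $f=\psi'-\psi\,\psi'(j_0)/\psi(j_0)$. Then
$$\|f\|\ge1,\qquad f(j_0)=0,\qquad (A-\mu)f=(\mu'-\mu)\psi'.$$
The Wronskian of $\psi$ and $\psi'$ is $O(|\mu-\mu'|)$, so $f(j_0+1)=O(\sqrt n\,|\mu-\mu'|)$.

The recurrence now gives $|f|\le|\mu-\mu'|e^{O(\kappa n)}$ within distance $O(\kappa n)$ of $j_0$. Farther away, $f$ is exponentially small by Eq. (A5). Since $\|f\|\ge1$, the claim follows.

By interlacing, $d_i+d_{i+1}$ is a gap of $A_+$ or of $A_-$. Step 5 therefore proves (ii).

### 4. Splittings for $h>1$

Put $w_k=J_0\psi_k(1)^2$. The rank-one determinant formula gives

$$\frac{\det(E-A_-)}{\det(E-A_+)}=1+\sum_k\frac{w_k}{E-\mu_k},\qquad w_k=\frac{\prod_l(\mu_k-\nu_l)}{\prod_{l\ne k}(\mu_k-\mu_l)}. \tag{A7}$$

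Keep only those $k$ for which $\mu_{k-1},\mu_k,\mu_{k+1},\nu_k,\nu_{k+1}$ exist and are typical. This discards $O(\kappa n)$ indices. Let $d$ be the smaller of the two gaps adjacent to $\mu_k$. By Step 5, the larger one is at least $e^{-O(\kappa n)}$.

For a lower bound on $d$, evaluate the first identity in Eq. (A7) at the nearest $\nu_l$, where it vanishes. Step 5 and $\sum_kw_k=J_0$ give $d\ge w_ke^{-O(\kappa n)}$.

For an upper bound, interlacing and the second identity give

$$w_k\ge\frac{(\mu_k-\nu_k)(\nu_{k+1}-\mu_k)}{\mu_n-\mu_k}\ge d\,e^{-O(\kappa n)}.$$

By Eq. (A6), $d=e^{-2\gamma j_*+O(\kappa n)}$. Every gap is adjacent to exactly one $\mu_k$. Up to $O(\kappa n)$ errors, the gaps below $e^{-\tau L}$ thus correspond to centers $j_*\ge\tau n/\gamma$. Step 4 shows that there are $nx(\tau)+O(\kappa n)$ of these, which proves (i). ∎

## Appendix B: Randomizing the gaps

Let $\rho=\eta L^{-7}$, and let $u_1,\dots,u_{L-1}$ be independent standard Gaussians. Write $e^{(u)}$ for the list with first entry $e_1$ and gaps $d_i(1+\rho u_i)$. Let $G$ be the event that all $|\xi_j|,|\zeta_j|\le L$. On $G$ the chain is admissible for large $L$.

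**Lemma 1.** *If $F$ is a function of the list with $0\le F\le e^{O(L)}$, then*

$$\langle F(e)\rangle=(1+o(1))\,\big\langle \mathbf 1_G\,\mathbb E_uF(e^{(u)})\big\rangle+o(1).$$

*Proof.* The map from $(h_j,\ln J_j)$ to $(e_1,\ln d_1,\dots,\ln d_{L-1})$ is a smooth bijection of $\mathbb R^L$. Indeed, an interlacing list gives positive weights through Eq. (A7), and $(\mu_k,w_k)$ determine the chain [19].

For a tridiagonal matrix with positive off-diagonal entries $b_j$, the Jacobian to the eigenvalues and the unit vector $q$ of first eigenvector components is $\prod b_j/\prod q_k$ [20]. Including $J_0=\sum_kw_k$ as a radial variable gives
$$\prod dh_j\,d\ln J_j\propto\prod d\mu_k\,d\ln w_k.$$

At fixed $\mu$ we have $\partial\ln w_k/\partial\nu_l=-1/(\mu_k-\nu_l)$. By Cauchy's determinant formula, the ensemble density in the new coordinates is proportional to

$$\exp\Big[-\tfrac12\Big(\sum\xi_j^2+\sum\zeta_j^2\Big)\Big]\ \prod_id_i\prod_{i<l}(e_l-e_i)^{(-1)^{l-i}}. \tag{B1}$$

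The couplings are recovered from Heine's formulas [21]. Define

$$\mathcal H_m=\sum_{|K|=m}\ \prod_{k\in K}w_k\prod_{\substack{k,l\in K\\ k<l}}(\mu_k-\mu_l)^2,\qquad\mathcal H_0=1.$$

Then $J_0=\mathcal H_1$ and $J_m^2/4=\mathcal H_{m-1}\mathcal H_{m+1}/\mathcal H_m^2$. Also, $J_0/2+h_1+\dots+h_m$ is the mean of $\sum_{k\in K}\mu_k$, weighted by the terms of $\mathcal H_m$.

Start from a point of $G$, keep $e_1$ fixed, and change each $\ln d_i$ by at most $r=2\rho L$. Each $\ln|e_l-e_i|$ changes by at most $r$. Every term of $\mathcal H_m$ is positive and is a product of at most $L^2$ such differences or their inverses.

Hence $\ln J_j$ changes by $O(L^2r)$ and $h_j$ by $O(L^3r)$. The variables $\xi_j,\zeta_j$ change by $O(L^{-3})$, and the density (B1) changes by a factor $1+O(1/L)$.

For fixed $u$ with $\max|u_i|\le L$, the map $e\mapsto e^{(u)}$ is a translation of this size in the new coordinates. By the same estimate for the inverse translation, the image of $G$ contains the event that all $|\xi_j|,|\zeta_j|\le L-1$.

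The complement of that event, and the event $\max|u_i|>L$, both have probability $O(e^{-L^2/3})$. Their contributions are $o(1)$ because $F\le e^{O(L)}$. Changing variables and averaging over $u$ proves the lemma. ∎

## Appendix C: Proofs of Theorems 2 and 3

By Lemma 1, it suffices to evaluate $\mathbb E_u$ for a fixed admissible chain, with uniform errors. Write $t=T=e^{\tau L}$. Fix a small $\varepsilon<\tau/3$, to be sent to zero after $L\to\infty$. Constants in $O(\varepsilon L)$ depend only on $h$.

### 1. Blocks and classes

Let $M_i(a)=\sum_{l>i}a_l$. For configurations in the sector, the randomized energies satisfy

$$E_a-E_b=\sum_id_i(1+\rho u_i)\,[M_i(a)-M_i(b)]. \tag{C1}$$

Call a gap *resolved* if $d_i>e^{\varepsilon L}/T$. Such a gap has $T\rho d_i\ge e^{\varepsilon L/2}$. Cutting the list of orbitals at the resolved gaps produces blocks of three kinds:

- a *single* has one orbital;
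- a *doublet* has two orbitals, split by at most $e^{-\varepsilon L}/T$;
- every other block is *exceptional*.

Let there be $S$ singles, $D$ doublets, and $X$ orbitals in exceptional blocks. Theorem 1 at $\tau\pm\varepsilon$ gives
$$D=nx(\tau)+O(\varepsilon L),\qquad X=O(\varepsilon L).$$
Since $S+2D+X=L$,

$$\Lambda:=24^D4^S=4^L(3/2)^{nx(\tau)}e^{O(\varepsilon L)}. \tag{C2}$$

Write $a\sim b$ if $a$ and $b$ have the same number of fermions in each block. Equivalently, $M_i(a)=M_i(b)$ at every resolved gap. Let $\mathcal C$ denote the equivalence classes within the sector.

A class is *clean* if each exceptional block is empty or full. When $\max|u_i|\le L$, the energies within a clean class differ by $o(1/T)$.

The next lemma shows that fixing the particle number and parity does not reduce the relevant counts at exponential order.

**Lemma 2.** *The sector contains at least $\Lambda e^{-O(\varepsilon L)}$ triples $(a,b,c)$ such that $a\sim b$, their class is clean, and $|E_a-E_c|\le e^{-2\varepsilon L}$ at $u=0$.*

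*Proof.* Set aside two adjacent orbitals that share one fermion. Choose a doublet if $D\ge1$, and two singles otherwise.

Leave the exceptional blocks empty, and fill other whole blocks containing exactly $X$ orbitals. This is possible because $S\equiv X\pmod2$ and $X$ is a small fraction of $L$. There remain $D'$ doublets and an even number $S'$ of singles, which must be half filled.

Divide the energy axis into bins of width $e^{-3\varepsilon L}$. Only $e^{O(\varepsilon L)}$ bins are relevant.

On the remaining singles, take $b=a$. Choose $a$ and $c$ half filled, with the same parity and in the same energy bin. By Cauchy-Schwarz there are at least $4^{S'}e^{-O(\varepsilon L)}$ choices.

Next, let $Y$ be any set of doublets, and let $e^-$ be the vector of their lower energies. Take $p,p'\in\{0,1\}^Y$ with equal sums, and with $p\cdot e^-$ and $p'\cdot e^-$ in the same bin. Occupy the upper orbitals according to $p$ and the lower ones according to $1-p'$.

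This gives at least $4^{|Y|}e^{-O(\varepsilon L)}$ configurations, which we call *centered*. Each has $|Y|$ fermions and energy within $2e^{-3\varepsilon L}$ of $\sum_Ye^-$.

Choose $c$ centered on all $D'$ doublets. For $(a,b)$, choose a subset $V$ of these doublets on which $a$ and $b$ have opposite single occupations. On its complement, give them the same centered configuration. Since
$$\sum_V2^{|V|}4^{D'-|V|}=6^{D'},$$
the total number of triples is at least $24^{D'}4^{S'}e^{-O(\varepsilon L)}$.

Finally, adjacent orbitals have opposite parity, so the spare fermion can put each configuration in the required sector. If the spare pair is a doublet, this leaves the classes unchanged and shifts the energies negligibly. If $D=0$, the same placement works for $a$, $b$ and $c$. ∎

### 2. Proof of Theorem 2

If $a\not\sim b$, Eq. (C1) gives $|\mathbb E_ue^{-it(E_a-E_b)}|\le\exp(-e^{\varepsilon L}/2)$. Therefore

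$$\mathbb E_u|Z(t)|^2=\sum_{\mathcal C}\mathbb E_u\Big|\sum_{a\in\mathcal C}e^{-itE_a}\Big|^2+o(1).$$

The sum is at most $\sum_{\mathcal C}|\mathcal C|^2\le6^D2^S4^X$.

Every term is nonnegative, and a clean class contributes at least $|\mathcal C|^2/2$. By Lemma 2, the clean classes satisfy $\sum|\mathcal C|^2\ge2^{-L}\Lambda e^{-O(\varepsilon L)}$.

Both bounds equal $2^L(3/2)^{nx(\tau)}e^{O(\varepsilon L)}$. Dividing by $\mathcal Nt^2$ proves Eq. (6). ∎

### 3. Proof of Theorem 3

Let $\Psi(y)=\Theta(y)-\int_{-\infty}^y\varphi$, where $\Theta$ is the step function with $\Theta(0)=1/2$. The function $\Psi$ is odd, bounded and integrable. It has $\Psi(0^+)=1/2$, and its Fourier transform vanishes on $[-1,1]$.

Put $y_{ca}=T(E_c-E_a)$. The ensemble spectrum is almost surely simple, so Eq. (3) reads $\delta_c=-\sum_a\Psi(y_{ca})$. Oddness gives $\sum_c\delta_c=0$. Parseval's identity then yields

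$$W=\sum_c\delta_c^2=\sum_{a,b,c}\Psi(y_{ca})\Psi(y_{cb}). \tag{C3}$$

This function of the list is nonnegative and at most $e^{O(L)}$, so Lemma 1 applies.

**Negligible triples.** Let $v=M(c)-M(a)$ and $v'=M(c)-M(b)$, restricted to the resolved gaps. These are integer vectors with entries of modulus at most $n$. Condition on the $u_i$ of the unresolved gaps.

If $v$ and $v'$ are linearly independent, they have a $2\times2$ minor of modulus at least 1. The Gaussian pair $(y_{ca},y_{cb})$ then has covariance at least $e^{\varepsilon L}/L^2$ in every direction. Since $\hat\Psi$ vanishes on $[-1,1]$, Fourier inversion shows that the mean of the term is doubly exponentially small.

The same holds if exactly one of $v,v'$ is zero, since one factor is then constant. All these terms together contribute $o(1)$. Two types of triples remain.

**Type I** has $v'=v$, that is, $a\sim b$. A single allows 4 choices of the triple and a doublet allows $6\cdot4=24$. There are at most $\Lambda e^{O(\varepsilon L)}$ such triples.

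**Type II** has $v'=\lambda v$, with $v\neq0$ and $\lambda\neq0,1$. There are $O(L^2)$ possible values of $\lambda$. In each block, the three fermion numbers are either all equal or all different.

A single therefore allows 2 choices. A doublet allows $1+8+1=10$ choices with equal numbers, and at most 4 others for a given $\lambda$. There are at most $14^D2^Se^{O(\varepsilon L)}$ such triples, which is smaller than $\Lambda$ by a factor $(7/12)^ne^{O(\varepsilon L)}$ or better.

**Far and near triples.** Call a gap *large* if $d_i>e^{-\varepsilon L}$. Large gaps are resolved. A triple of type I or II is *far* if $v_i\neq0$ at some large gap, and *near* otherwise.

For a far triple, $y_{ca}$ is Gaussian with standard deviation $\sigma$ satisfying

$$Te^{-2\varepsilon L}\le\sigma\le T. \tag{C4}$$

Its term in Eq. (C3) has mean absolute value $O(e^{2\varepsilon L}/T)$.

For a near triple, $a$, $b$ and $c$ have equal fermion numbers between consecutive large gaps. By Theorem 1, all but $o(L)$ orbitals lie in such segments of length one or two. A segment allows at most 2 choices if it is one single, 6 if it is two singles, and 10 if it is a doublet. The number of near triples is thus at most

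$$10^D6^{S/2}e^{O(\varepsilon L)}\le\Lambda\,(5/12)^ne^{O(\varepsilon L)}.$$

For $h\le1$, all but $o(L)$ segments have length one, and the bound improves to $2^{L+o(L)}$.

Under the assumptions on $\tau$, the near triples and the type II triples therefore contribute at most $e^{-c'L}\Lambda/T$. Here $c'>0$ does not depend on $\varepsilon$ once $\varepsilon$ is small. The far triples of type I give the upper bound
$$\mathbb E_uW\le\Lambda e^{O(\varepsilon L)}/T.$$

**Lower bound.** The type I terms sum to

$$\sum_c\sum_{\mathcal C}\mathbb E_u\Big(\sum_{a\in\mathcal C}\Psi(y_{ca})\Big)^2.$$

All summands are nonnegative. Keep only the pairs $(\mathcal C,c)$ that arise from far triples in Lemma 2. Removing the near triples does not affect that lemma's count, so these pairs satisfy $\sum|\mathcal C|^2\ge\Lambda e^{-O(\varepsilon L)}$.

Choose $y_0>0$ with $\Psi\ge1/4$ on $(0,3y_0]$. For each retained pair, some $a\in\mathcal C$ has $|\mathbb E_uy_{ca}|\le Te^{-2\varepsilon L}\le\sigma$. By Eq. (C4), the event that $y_{ca}\in[y_0,2y_0]$ and $\max|u_i|\le L$ has probability at least a constant times $1/T$.

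On that event, every member of the clean class has $\Psi\ge1/4$, so the square is at least $|\mathcal C|^2/16$. Hence
$$\mathbb E_uW\ge\Lambda e^{-O(\varepsilon L)}/T.$$
Together with Eq. (C2), the two bounds prove Eq. (8). ∎
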